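\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Partitions of arbitrary multipartites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a single asymptotic formula for the number of partitions of a vector $(n_1,\dots,n_d)$ of positive integers, with no condition on the components or on the dimension. The relative error is $O((n_1+\dots+n_d)^{-1/2})$ with an absolute constant, and this rate is optimal. Partitions whose parts have no zero component are also enumerated in all ranges and all dimensions.
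\end{abstract}

\maketitle

\section{Introduction}

Is there one formula that counts the partitions of every large vector of integers, whatever its shape? Write $p(n)$ for the number of ways of expressing $n=(n_1,\dots,n_d)$ as an unordered sum of non-zero vectors with non-negative integer components. This is also the number of partitions of a multiset with multiplicities $n_1,\dots,n_d$, and the number of unordered factorizations of an integer with prime exponents $n_1,\dots,n_d$. The two extreme shapes are classical. For $d=1$, Hardy and Ramanujan \cite{HR} proved that
\begin{equation}\label{eq:HR}
p(n)=\frac{e^{2/h}}{4\sqrt3\,(n-\frac1{24})}\Big(1-\frac h2+O(h^2)\Big),\qquad h=\big(\zeta(2)(n-\tfrac1{24})\big)^{-1/2}.
\end{equation}
For $n=(1,\dots,1)$ one gets the Bell numbers, which were estimated by Moser and Wyman \cite{MW}.

Between these extremes the problem has been studied one region at a time. Let $d=2$ and $n_1\le n_2$. Auluck \cite{Au} treated the case where $n_1$ is fixed and the case $n_1\asymp n_2$. Nanda \cite{Na} extended the first range to $n_1=o(n_2^{1/4})$, and Wright \cite{Wr} extended the second to $n_1\ge n_2^{1/2+\epsilon}$. Bureaux \cite{Bu} then reached the critical scale: his theorem holds when $n_1=O(\sqrt{n_2})$ and $\log n_2=o(n_1)$. In a fixed dimension $d$, Robertson handled some very unbalanced vectors \cite{Ro1}, as well as the region where $n_1\cdots n_d\le n_i^{d+1-\epsilon}$ for all $i$ \cite{Ro2,RS}. For $d\to\infty$, Bender \cite{Be} obtained asymptotic formul\ae{} when the components are bounded; see also \cite{BDR}. For unrestricted vectors we know only of bounds. They include the maximal order found by Canfield, Erd\H os and Pomerance \cite{CEP} and the lower bound of Balasubramanian and Srivastav \cite{BS}.

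This article removes all the restrictions. We show that the Gaussian saddle-point approximation, multiplied by one Stirling factor for each component, is accurate uniformly in $n$ and in $d$. In particular, we obtain an equivalent for the number of unordered factorizations of any integer with many prime factors, counted with multiplicity. We also cover all ranges for the second problem considered in \cite{Bu}, in which the parts have no zero component.

As in the works of Fristedt \cite{Fr}, B\'aez-Duarte \cite{BD} and Bureaux \cite{Bu}, the count is reduced to a local limit theorem for a Boltzmann model. Here the dimension may exceed the number of parts, and most coordinates may be far from Gaussian. We therefore write the model as a mixture of product measures. This combines the Poisson description of multisets used in Boltzmann sampling \cite{FFP} with the empty blocks that underlie Dobi\'nski's formula and Stam's urn model \cite{St}. Keeping only the first family of Poisson variables gives the lower bound of \cite{BS}. The main difficulty is that the usual Edgeworth errors are too large to be summed over the coordinates. We reduce them by deforming each coordinate analytically into a Poisson variable, for which the Stirling factor is exact, and applying the Schwarz lemma.

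\section{Notations and statement of the results}\label{sec:results}

We write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$ and $|n|=n_1+\dots+n_d$. The Euclidean norm is $\|\cdot\|$. Unless otherwise stated, the positive constants $c,C$ and those implied by $O$ and $\asymp$ are absolute. In particular, \emph{they never depend on $d$}.

\begin{definition}
For $n\in\N^d$, let $p(n)$ be the number of finite multisets of elements of $X=\Z_+^d\setminus\{0\}$ with sum $n$. Let $q(n)$ be the corresponding number for $X=\N^d$.
\end{definition}

For either set of parts, put
\[
Z(t)=\prod_{x\in X}\big(1-e^{-\inp{t,x}}\big)^{-1},\qquad t\in(0,\infty)^d.
\]
The function $\log Z(t)+\inp{n,t}$ is strictly convex and tends to infinity both at the boundary and at infinity. It therefore has a unique minimizer $t$, the \emph{saddle point}. At this point we set
\[
\Gamma=\Hess\log Z(t),\qquad H(n)=\frac{Z(t)\,e^{\inp{n,t}}}{\sqrt{(2\pi)^d\det\Gamma}}.
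\]
This is the multivariate form of Hayman's approximation \cite{Ha}. We denote it by $H_p$ or $H_q$ according to the set of parts. Finally, let
\[
\varpi(m)=\frac{m^me^{-m}}{m!},\qquad \kappa(m)=\sqrt{2\pi m}\,\varpi(m)=1+O(1/m).
\]

\begin{theorem}\label{thm:main}
Uniformly for all $d\ge1$ and all $n\in\N^d$,
\[
p(n)=H_p(n)\,\prod_{i=1}^d\kappa(n_i)\,\Big(1+O\big(|n|^{-1/2}\big)\Big).
\]
The error term cannot be replaced by $o(|n|^{-1/2})$.
\end{theorem}

When zero components are forbidden, the number of parts cannot exceed the smallest component of $n$, and two regimes have to be distinguished. Let $d\ge2$ and $2\le n_1\le\dots\le n_d$; for $n_1=1$ one simply has $q(n)=1$. Let $\ell$ be the unique root in $(0,n_1)$ of $\prod_i(n_i-\ell)=\ell^{d+1}$, and put
\[
\varepsilon=2^{-d/2}\,\frac{(n_1-\ell)(n_2-\ell)}{n_2},\qquad a_j=\frac1{j!}\prod_{i=1}^d\binom{n_i-1}{j-1},\qquad A(n)=\sum_{j=1}^{n_1}a_j.
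\]

\begin{theorem}\label{thm:q}
Uniformly for all $d\ge2$ and $2\le n_1\le\dots\le n_d$:
\begin{enumerate}[(i)]
\item if $\varepsilon\le n_1^{-1/4}$, then $q(n)=A(n)(1+O(\varepsilon))+O(\log n_1)$;
\item if $\varepsilon\ge n_1^{-1/4}$, then $q(n)=H_q(n)\big(1+O(n_1^{-1/4})\big)$.
\end{enumerate}
\end{theorem}

This gives an equivalent along every sequence on which $q(n)\to\infty$. Indeed $A(n)\ge a_2\ge(n_1-1)^2/2$, so the relative error is always $O(n_1^{-1/4})$. If instead $n_1$ stays bounded, then for each $c>0$ only finitely many vectors satisfy $\varepsilon\ge c$, and (i) gives $q(n)\sim A(n)$. We do not claim that the exponent $1/4$ is optimal.

The theorems can be made explicit in particular regions. We give one application with $d=2$ and one with $d\to\infty$. Following \cite{Bu}, set
\[
\Phi(\alpha)=\sum_{r\ge1}\frac1{r^2(e^{r\alpha}-1)},\qquad \Psi(\alpha)=\sum_{r\ge1}\frac1{r(e^{r\alpha}-1)}.
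\]
Take $F=\Phi+\zeta(2)$ in the case of $p$, and $F=\Phi$ in the case of $q$. In each case let $\Delta=2FF''-F'^2$, and define $\alpha,\beta>0$ by $-F'(\alpha)=\beta n_1$ and $F(\alpha)=\beta^2n_2$. The two equivalents in Bureaux's theorem are
\[
B_p=\frac{\beta^{5/2}\,e^{\alpha n_1+2\beta n_2+\Psi(\alpha)/2}}{(2\pi)^{3/2}\sqrt{\Delta(\alpha)}},\qquad
B_q=\frac{\beta^{2}\,e^{\alpha n_1+2\beta n_2-\Psi(\alpha)/2}}{2\pi\sqrt{\Delta(\alpha)}}.
\]

\begin{corollary}\label{cor:two}
If $n_1\ge1$ and $n_1=o(n_2)$, then
\[
p(n_1,n_2)\sim\kappa(n_1)\,n_1^{n_1/(36n_2)}B_p,\qquad q(n_1,n_2)\sim\kappa(n_1)^2\,n_1^{n_1/(36n_2)}B_q.
\]
In this range, the formul\ae{} $p\sim B_p$ and $q\sim B_q$ therefore hold if and only if $n_1\to\infty$ and $n_1\log n_1=o(n_2)$.
\end{corollary}

The second application covers, for instance, all multisets whose multiplicities are $o(|n|/\log^2|n|)$. Its parameter $y$ already appears in \cite{BS}.

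\begin{corollary}\label{cor:multiset}
Assume that $|n|\to\infty$ and $\sum_in_i^2=o(|n|^2/\log^2|n|)$. If $y>0$ is the solution of $y=\prod_i(1+n_i/y)$, then
\[
p(n)\sim\frac{e^{y-1-|n|}}{\sqrt{y\log y}}\prod_{i=1}^d\frac{(y+n_i)^{n_i}}{n_i!}.
\]
\end{corollary}

Sections \ref{sec:model}--\ref{sec:llt} prove Theorem \ref{thm:main}. They use a self-contained Edgeworth estimate, which is postponed to Section \ref{sec:framework}. Theorem \ref{thm:q} is proved in Section \ref{sec:q} and the corollaries in Section \ref{sec:explicit}.

\section{The probabilistic model}\label{sec:model}

For $t\in(0,\infty)^d$ and $r\ge1$, put
\[
z_i=e^{-t_i},\qquad u_{i,r}=\frac{z_i^r}{1-z_i^r},\qquad u_i=u_{i,1}.
\]
Thus $z_i=u_i/(1+u_i)$. Since $u_{i,r}=1/(e^{rt_i}-1)$ and $u_{i,r}(1+u_{i,r})=(2\sinh(rt_i/2))^{-2}$, we have
\begin{equation}\label{eq:u}
u_{i,r}\le u_i\min\{1/r,\,z_i^{r-1}\},\qquad u_{i,r}(1+u_{i,r})\le u_i(1+u_i)/r^2.
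\end{equation}
Until the end of Section \ref{sec:llt} the set of parts is $\Z_+^d\setminus\{0\}$. Then
\[
\log Z=\sum_{r\ge1}\frac{\Lambda_r-1}r,\qquad\text{where }\Lambda_r=\prod_{i=1}^d(1+u_{i,r}).
\]

Let $K_r$ be a Poisson variable of mean $\lambda_r=\Lambda_r/r$. For $l\ge1$, let $Y^{r,l}$ be a vector with independent geometric coordinates, $\PP(Y^{r,l}_i=m)=(1-z_i^r)z_i^{rm}$ for $m\ge0$. All these variables are taken to be independent. Set
\begin{equation}\label{eq:N}
N=\sum_{r\ge1}\ \sum_{l=1}^{K_r}r\,Y^{r,l}.
\end{equation}
The expected number of non-zero terms is $\sum_r\lambda_r(1-1/\Lambda_r)=\log Z<\infty$. The compound Poisson formula gives $\EE e^{-\inp{t',N}}=Z(t+t')/Z(t)$ for $t'\in[0,\infty)^d$. Consequently
\begin{equation}\label{eq:link}
p(n)=Z(t)\,e^{\inp{n,t}}\,\PP(N=n).
\end{equation}
From now on $t$ is the saddle point, so that $N$ has mean $n$ and covariance matrix $\Gamma$.

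Because zero vectors are allowed in \eqref{eq:N}, the coordinates of $N$ are \emph{independent conditionally on $K=(K_r)$}. To describe their laws, put $\eta_r=K_r-\lambda_r$ and
\[
g_{i,r}(w)=\log\frac{1-z_i^r}{1-z_i^r(1+w)^r},\qquad f_i=\sum_r\lambda_rg_{i,r},\qquad \delta_i=\sum_r\eta_rg_{i,r}.
\]
Almost surely, these series converge locally uniformly in the disc $|1+w|<1/z_i$, which contains the disc $|w|<1/u_i$. There we have
\begin{equation}\label{eq:pgf}
\EE\big[(1+w)^{N_i}\mid K\big]=\exp\{f_i(w)+\delta_i(w)\}.
\end{equation}
Primes on $f_i$ and $\delta_i$ will always denote derivatives \emph{at $w=0$}. The first three cumulants associated with $f_i$ are
\begin{equation}\label{eq:cumulants}
\begin{gathered}
n_i=f_i'=\sum_r\Lambda_ru_{i,r},\qquad D_i:=n_i+f_i''=\sum_rr\Lambda_ru_{i,r}(1+u_{i,r}),\\
T_i:=n_i+3f_i''+f_i'''.
\end{gathered}
\end{equation}
The normalized shifts $\xi_i=\delta_i'/\sqrt{D_i}$ of the conditional means form the vector
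\[
\xi=\sum_r\eta_rv_r,\qquad\text{where } v_r=\big(ru_{i,r}/\sqrt{D_i}\big)_{1\le i\le d}.
\]
Its covariance matrix is $\Sigma=\sum_r\lambda_rv_rv_r^\top$. The law of total covariance gives $\Gamma_{ij}=\sqrt{D_iD_j}\,(I+\Sigma)_{ij}$, whence
\begin{equation}\label{eq:det}
\det\Gamma=\det(I+\Sigma)\prod_iD_i.
\end{equation}

\section{Calibration of the model}\label{sec:calibration}

All our estimates are expressed through the two quantities
\[
k=\Lambda_1=\prod_i(1+u_i),\qquad s=\sum_iz_i.
\]
The first is the large parameter of the problem. The second acts as an effective dimension.

\begin{lemma}\label{lem:sizes}
We have $ku_i\le n_i\le2ku_i$ and $D_i\ge ku_i(1+u_i)$. Moreover
\[
1-1/k\le s\le\log k,\qquad d\le|n|\le Cse^{-s}k^2\le Ck^2.
\]
\end{lemma}

\begin{proof}
The second inequality in \eqref{eq:u} gives $\Lambda_ru_{i,r}\le ku_i/r^2$. The bounds on $n_i$ and $D_i$ then follow from \eqref{eq:cumulants}. Those on $s$ follow from $1-s\le\prod_i(1-z_i)=1/k\le e^{-s}$. Finally $u_i=kz_i\prod_{j\ne i}(1-z_j)\le kz_ie^{1-s}$, and we sum $n_i\le2ku_i$ over $i$.
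\end{proof}

Only finitely many vectors, of any dimension, have $k$ below a given bound. In proving Theorem \ref{thm:main} we may therefore assume that $k$ exceeds a large absolute constant. In particular $s\ge1/2$.

\begin{lemma}\label{lem:coeff}
The Taylor coefficients of $g_{i,r}$ at $0$ are non-negative. At the point $w_i=1/(2u_i)$ we have $g_{i,r}(w_i)\le1$ and $f_i(w_i)\le5k$. Hence
\begin{equation}\label{eq:fcoeff}
0\le[w^j]f_i\le5k(2u_i)^j\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Positivity follows from $g_{i,r}(w)=\sum_{m\ge1}z_i^{rm}((1+w)^{rm}-1)/m$. Let $x=z_i(1+w_i)=(1+z_i)/2$. Since $x\ge z_i$,
\[
g_{i,r}(w_i)=\log\frac{1-z_i^r}{1-x^r}\le\log\frac{1-z_i}{1-x}=\log2.
\]
We also have
\[
g_{i,r}(w_i)\le\frac{x^r}{1-x^r}\le\frac1r\,\frac x{1-x}=\frac{1+2u_i}r\le\frac{2k}r.
\]
Expanding the product $\Lambda_r$ and using \eqref{eq:u} gives $\Lambda_r\le1+k/r$. Therefore
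\[
f_i(w_i)\le\sum_r\Big(\frac k{r^2}+\frac1r\Big)g_{i,r}(w_i)\le\zeta(2)(\log2+2)k\le5k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cov}
We have $\|v_r\|^2\le s/k$, $\tr\Sigma\le Cs$ and $\det(I+\Sigma)\le Cs$.
\end{lemma}

\begin{proof}
The first bound holds because $r^2u_{i,r}^2/D_i\le u_i^2/D_i\le z_i/k$. For $r\ge2$,
\[
\frac{1+u_{j,r}}{1+u_j}\le\frac1{1+z_j}\le2^{-z_j}.
\]
Using this for $j\ne i$ and \eqref{eq:u} for $j=i$, we get $\Lambda_ru_{i,r}\le2^{1-s}ku_i/r^2$. The positive semi-definite matrix $\Sigma'=\Sigma-kv_1v_1^\top$ thus satisfies
\[
\tr\Sigma'=\sum_i\sum_{r\ge2}\frac{ru_{i,r}\cdot\Lambda_ru_{i,r}}{D_i}\le2^{1-s}s.
\]
The bound on $\tr\Sigma$ follows, and $\det(I+\Sigma)\le(1+k\|v_1\|^2)\,e^{\tr\Sigma'}\le C(1+s)$.
\end{proof}

\section{The local limit theorem and its application}\label{sec:llt}

Consider the random variables
\[
Q_i=\frac{\sqrt{2\pi D_i}}{\kappa(n_i)}\,\PP(N_i=n_i\mid K)=\sqrt{\frac{D_i}{n_i}}\,\frac{\PP(N_i=n_i\mid K)}{\varpi(n_i)}.
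\]
By \eqref{eq:link}, \eqref{eq:det} and conditional independence,
\begin{equation}\label{eq:goal}
\frac{p(n)}{H_p(n)\prod_i\kappa(n_i)}=\sqrt{\det(I+\Sigma)}\ \EE\prod_iQ_i.
\end{equation}
We shall approximate each $Q_i$ with an error of order $z_i/k$. These errors add up to $s/k$ however large $d$ may be.

\subsection{The size of the fluctuations}

We call $L=\sum_rl_r\eta_r$ a \emph{standard form} if the $l_r$ are real and deterministic, with $\sup_r|l_r|=O(k^{-1/2})$ and $\sum_r\lambda_rl_r^2=O(1)$. For each fixed real $x$, such a form satisfies
\[
\EE e^{xL}=\exp\sum_r\lambda_r(e^{xl_r}-1-xl_r)=O_x(1).
\]
By Lemma \ref{lem:coeff}, the following are standard forms, uniformly for $|w|\le w_i$:
\[
\frac{\eta_1}{\sqrt k},\qquad\frac{\Re\delta_i(w)}{\sqrt k},\qquad\frac{\Im\delta_i(w)}{\sqrt k},\qquad L_{i,1}:=\frac{\delta_i'}{u_i\sqrt k},\qquad L_{i,2}:=\frac{\delta_i''}{u_i^2\sqrt k}.
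\]
Define
\[
\rho_i=1+\frac{|\eta_1|}{\sqrt k}+\frac1{2\pi\sqrt k}\int_0^{2\pi}|\delta_i(w_ie^{\ii\phi})|\,d\phi.
\]
The inequalities of Jensen and H\"older, and Cauchy's formula, give
\begin{equation}\label{eq:rho}
\EE e^{\rho_i}\le C,\qquad\big|[w^j]\delta_i\big|\le\rho_i\sqrt k\,(2u_i)^j\quad(j\ge1).
\end{equation}

\subsection{An estimate for one coordinate}

The index $i$ is fixed in this subsection and is omitted, so that $n$, $z$, $\xi$ stand for $n_i$, $z_i$, $\xi_i$, and so on. The first Edgeworth correction is
\begin{equation}\label{eq:chi}
\begin{split}
\chi&=\frac{\delta'+\delta''}{2D}(\xi^2-1)+\frac T{6D^{3/2}}(3\xi-\xi^3)\\
&=\frac{(2f''+f''')\delta'}{2D^2}-\frac{\delta''}{2D}+\frac{(\delta'+\delta'')\delta'^2}{2D^2}-\frac{T\delta'^3}{6D^3}.
\end{split}
\end{equation}
We have $D\ge ku(1+u)$, $2f''+f'''\le Cku^2(1+u)$ and $T\le Cku(1+u)^2$. The second line therefore shows that
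\begin{equation}\label{eq:chiform}
\chi=\frac z{\sqrt k}\big(c_1L_1+c_2L_2+c_3L_1^3+c_4L_1^2L_2\big),\qquad|\chi|\le\frac{C\rho^3z}{\sqrt k},
\end{equation}
with deterministic real coefficients $c_j=O(1)$.

\begin{proposition}\label{prop:one}
On the event $K_1\ge k/2$, we have $Q=e^{-\xi^2/2}(1+\chi)+O(\rho^6z/k)$.
\end{proposition}

\begin{proof}
Put $w=e^{\ii\theta}-1$, $U(\theta)=f(w)-\ii n\theta$ and $V(\theta)=\delta(w)$. By \eqref{eq:pgf},
\begin{equation}\label{eq:fourier}
Q=\frac1{\kappa(n)}\sqrt{\frac D{2\pi}}\int_{-\pi}^\pi e^{U+V}\,d\theta.
\end{equation}
Let $c_*\le1/4$ be a small absolute constant, to be fixed in the second case below.

\smallskip
\emph{First case: $\rho\sqrt z\ge c_*$.} We apply Proposition \ref{prop:framework} with $M=kz$ and $B=1+u$. Here $M\ge1/3$ because $2ku\ge n\ge1$.

For complex $\theta$ with $|\theta|\le1/(5B)$ we have $2u|w|\le z/2$. Then \eqref{eq:fcoeff} and \eqref{eq:rho} give $U=O(M)$ and $V=O(\rho\sqrt M)$, which is condition (a). Condition (b) holds because $D\ge MB^2$ and $\delta'$ is real. For real $\theta$, we keep only the factor $r=1$ of the conditional characteristic function:
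\[
|e^{U+V}|\le\big(1+4u(1+u)\sin^2\tfrac\theta2\big)^{-K_1/2}\le\Big(1+\frac{cMB^2\theta^2}k\Big)^{-k/4}\le C(1+MB^2\theta^2)^{-5}.
\]
This is condition (c). As $1/\kappa(n)=1+O(1/M)$, we obtain $Q=e^{-\xi^2/2}(1+\chi)+O(\rho^2/M)$. In the present case $1/M\le c_*^{-4}\rho^4z/k$, as required.

\smallskip
\emph{Second case: $\rho\sqrt z<c_*$.} Now $u\le2z$. Let $\sigma_0=c_*/(\rho\sqrt z)>1$. For complex $\sigma$ with $|\sigma|\le\sigma_0$, and for $|w|\le2$, define
\begin{align*}
f_\sigma(w)&=\sigma^{-2}f(\sigma^2w)=nw+\tfrac12\sigma^2f''w^2+\cdots,\\
\delta_\sigma(w)&=\sigma^{-1}\delta(\sigma^2w)=\sigma\delta'w+\tfrac12\sigma^3\delta''w^2+\cdots.
\end{align*}
We have $2u|\sigma^2w|\le8c_*^2\le1/2$ and $ku\le n$. Hence \eqref{eq:fcoeff} and \eqref{eq:rho} give, for $c_*$ small enough,
\begin{equation}\label{eq:deform}
\begin{split}
|f_\sigma(w)-nw|&\le Cku^2|\sigma|^2|w|^2\le\tfrac14n|w|^2,\\
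|\delta_\sigma(w)|&\le C\rho\sqrt k\,u|\sigma||w|\le\sqrt n\,|w|.
\end{split}
\end{equation}
Define $U_\sigma,V_\sigma,D_\sigma,T_\sigma,\xi_\sigma,\chi_\sigma$ by replacing $(f,\delta)$ with $(f_\sigma,\delta_\sigma)$, and define $Q_\sigma$ by \eqref{eq:fourier}. For example $D_\sigma=n+\sigma^2f''$, and \eqref{eq:deform} shows that $|D_\sigma-n|\le n/2$. The function
\[
G(\sigma)=Q_\sigma-e^{-\xi_\sigma^2/2}(1+\chi_\sigma)
\]
is therefore holomorphic for $|\sigma|\le\sigma_0$.

We apply Proposition \ref{prop:framework} to $U_\sigma,V_\sigma$, with its parameters $(M,B,\rho)$ equal to $(n,1,1)$. Conditions (a) and (b) follow from \eqref{eq:deform}. For real $\theta$ we have $\Re w=-|w|^2/2$, so that $\Re(U_\sigma+V_\sigma)\le-\frac14n|w|^2+\sqrt n\,|w|$, which gives (c). Thus
\begin{equation}\label{eq:G}
G(\sigma)=O(1/n)\qquad(|\sigma|\le\sigma_0).
\end{equation}

We claim that $G$ vanishes to order four at $0$. For a polynomial $P$, write
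\[
\mathcal I(P)=\frac1{2\pi\varpi(n)}\int_{-\pi}^\pi P(w)\,e^{nw-\ii n\theta}\,d\theta.
\]
Then $\mathcal I((1+w)^j)=n(n-1)\cdots(n-j+1)/n^j$, since this is a ratio of two Poisson probabilities. Hence $\mathcal I(1)=1$, $\mathcal I(w)=0$, $\mathcal I(w^2)=-1/n$ and $\mathcal I(w^3)=2/n^2$. Modulo $\sigma^4$,
\[
e^{f_\sigma+\delta_\sigma-nw}\equiv1+\sigma\delta'w+\frac{\sigma^2}2(f''+\delta'^2)w^2+\sigma^3\Big(\frac{\delta''w^2}2+\frac{f''\delta'w^3}2+\frac{\delta'^3w^3}6\Big).
\]
Applying $\mathcal I$ and multiplying by $\sqrt{D_\sigma/n}\equiv1+\sigma^2f''/(2n)$, we find
\[
Q_\sigma\equiv1-\frac{\sigma^2\delta'^2}{2n}+\sigma^3\Big(\frac{f''\delta'}{n^2}-\frac{\delta''}{2n}+\frac{\delta'^3}{3n^2}\Big).
\]
The first two terms agree with $e^{-\xi_\sigma^2/2}$ modulo $\sigma^4$. By the second line of \eqref{eq:chi}, the last term agrees with $\chi_\sigma$. This proves the claim.

The Schwarz lemma and \eqref{eq:G} now give
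\[
|G(1)|\le\frac C{n\sigma_0^4}\le\frac{C\rho^4z^2}n\le\frac{C\rho^4z}k.\qedhere
\]
\end{proof}

\subsection{An a priori bound}

The next estimate allows us to discard atypical values of $K$.

\begin{proposition}\label{prop:apriori}
We have $\EE\prod_iQ_i^2\le\exp(C\log^2k)$.
\end{proposition}

\begin{proof}
By \eqref{eq:fcoeff}, $D_i/n_i\le1+40u_i\le(1+u_i)^{40}$, so $\prod_i(D_i/n_i)\le k^{40}$. It remains to bound the product of the ratios $R_i=\PP(N_i=n_i\mid K)/\varpi(n_i)$. We always have $R_i\le1/\varpi(n_i)\le Ck$. At most $6\log k$ indices satisfy $z_i>1/6$, and together they contribute at most $\exp(C\log^2k)$.

Suppose that $z_i\le1/6$. Write $N_i=N_i'+N_i''$, where $N_i'$ comes from the terms $r=1$ of \eqref{eq:N}. Given $K$, the variable $N_i'$ is negative binomial or zero, so its law is a mixture of Poisson laws. Hence $\PP(N_i'=m\mid K)\le\varpi(m)$ for all $m\ge0$, where $\varpi(0)=1$.

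The ratio $\varpi(m+1)/\varpi(m)=e^{-1}(1+1/m)^m$ increases with $m$, so $\log\varpi$ is convex on $\Z_+$. Therefore
\[
\varpi(n_i-j)\le\varpi(n_i)\,e^{bj}\quad(0\le j\le n_i),\qquad b:=-\frac{\log\varpi(n_i)}{n_i}\le\min\Big\{1,\frac{C\log k}{kz_i}\Big\}.
\]
It follows that $R_i\le\EE[e^{bN_i''}\mid K]=\exp\sum_{r\ge2}K_r\,g_{i,r}(e^b-1)$. By convexity in $b$, and since $ez_i\le1/2$, we have for $r\ge2$
\[
g_{i,r}(e^b-1)\le b\,g_{i,r}(e-1)\le2b(ez_i)^r\le C\,2^{-r}z_i\,\frac{\log k}k.
\]
Summing over $i$, we obtain
\[
\prod_iQ_i\le\exp\Big\{C\log^2k+\frac{C\log^2k}k\sum_r2^{-r}K_r\Big\}.
\]
The result follows because the $K_r$ are independent Poisson variables of mean at most $k$.
\end{proof}

\subsection{The average over the Poisson variables}

From here on $\xi$ is again the vector $(\xi_i)$.

\begin{proposition}\label{prop:average}
We have
\[
\EE\Big[e^{-\|\xi\|^2/2}\Big(1+\sum_i\chi_i\Big)\Big]=\det(I+\Sigma)^{-1/2}+O(s^4/k).
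\]
\end{proposition}

\begin{proof}
Let $\gamma$ be a standard Gaussian vector in $\RR^d$, independent of $K$. Then $e^{-\|\xi\|^2/2}=\EE[e^{\ii\inp{\gamma,\xi}}\mid K]$. Put $x_r=\inp{\gamma,v_r}$ and $m_j=\sum_r\lambda_r|x_r|^j$. By Minkowski's inequality and Lemma \ref{lem:cov}, in $L^\nu$ for each fixed $\nu$,
\[
m_2=O(s),\qquad m_3=O(s^{3/2}k^{-1/2}),\qquad m_4=O(s^2/k).
\]
We have $\EE[e^{\ii\inp{\gamma,\xi}}\mid\gamma]=e^W$, where $W=\sum_r\lambda_r(e^{\ii x_r}-1-\ii x_r)$. Here $\Re W\le0$, $|\Re W+m_2/2|\le m_4$ and $|\Im W|\le m_3$. Hence $|\Re e^W-e^{-m_2/2}|\le m_4+m_3^2$. Since $m_2=\inp{\gamma,\Sigma\gamma}$, this yields
\[
\EE e^{-\|\xi\|^2/2}=\det(I+\Sigma)^{-1/2}+O(s^3/k).
\]

In view of \eqref{eq:chiform} and of the identity $6L_1^2L_2=(L_1+L_2)^3-(L_1-L_2)^3-2L_2^3$, it now suffices to prove that
\begin{equation}\label{eq:odd}
\EE\big[L^je^{-\|\xi\|^2/2}\big]=O(s^3/\sqrt k)\qquad(j=1,3)
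\end{equation}
for every standard form $L=\sum l_r\eta_r$. Differentiating the joint Laplace transform gives $\EE[L^je^{\ii\inp{\gamma,\xi}}\mid\gamma]=e^WP_j$. Here $P_1=W_1$ and $P_3=W_3+3W_1W_2+W_1^3$, with
\[
W_1=\sum_r\lambda_rl_r(e^{\ii x_r}-1),\qquad W_2=\sum_r\lambda_rl_r^2e^{\ii x_r},\qquad W_3=\sum_r\lambda_rl_r^3e^{\ii x_r}.
\]
The definition of a standard form and the Cauchy--Schwarz inequality give
\begin{gather*}
|W_1|\le C\sqrt{m_2},\qquad|\Re W_1|\le Cm_2/\sqrt k,\\
|W_2|\le C,\qquad|\Im W_2|\le C\sqrt{m_2/k},\qquad|W_3|\le C/\sqrt k.
\end{gather*}
Therefore
\[
|\Re(e^WP_j)|\le|\Re P_j|+m_3|P_j|\le C(1+m_2)^2/\sqrt k+Cm_3(1+m_2)^{3/2}.
\]
The left-hand side of \eqref{eq:odd} is real, so taking expectations proves \eqref{eq:odd}.
\end{proof}

\subsection{Proof of the main theorem}

Let $\mathcal G$ be the event that $\rho_i\le k^{1/10}$ for all $i$. By \eqref{eq:rho} and Lemma \ref{lem:sizes}, its complement has probability at most $Ck^2\exp(-k^{1/10})$.

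On $\mathcal G$ we have $K_1\ge k/2$. Proposition \ref{prop:one} gives $Q_i=h_i+y_i$, where $h_i=e^{-\xi_i^2/2}\le1$ and $y_i=h_i\chi_i+O(\rho_i^6z_i/k)$. Also $\sum_i|y_i|\le Csk^{-1/5}\le1$. In the expansion of $\prod_i(h_i+y_i)$, the terms with at least two factors $y_i$ thus contribute $O((\sum_i|y_i|)^2)$. So, on $\mathcal G$,
\[
\prod_iQ_i=e^{-\|\xi\|^2/2}\Big(1+\sum_i\chi_i\Big)+O\bigg(\frac1k\sum_iz_i\rho_i^6+\frac1k\Big(\sum_iz_i\rho_i^3\Big)^2\bigg).
\]
The error term has expectation $O(s^2/k)$ by \eqref{eq:rho}. Outside $\mathcal G$, the product and the main term each contribute $O(1/k)$ to the expectation, by the Cauchy--Schwarz inequality, Proposition \ref{prop:apriori} and \eqref{eq:chiform}. Proposition \ref{prop:average} now gives
\[
\EE\prod_iQ_i=\det(I+\Sigma)^{-1/2}+O(s^4/k).
\]
By Lemma \ref{lem:cov}, the ratio \eqref{eq:goal} equals $1+O(s^{9/2}/k)$. By Lemma \ref{lem:sizes},
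\[
s^{9/2}/k\le Cs^5e^{-s/2}\,|n|^{-1/2}\le C|n|^{-1/2}.
\]
This proves the formula.

To see that the rate is optimal, take $d=1$. Then $\log Z=\Psi$, and the transformation law of Dedekind's eta function reads
\begin{equation}\label{eq:eta}
\Psi(t)=\frac{\zeta(2)}t+\frac12\log\frac t{2\pi}-\frac t{24}+\Psi(4\pi^2/t).
\end{equation}
Let $h$ be as in \eqref{eq:HR} and $t_0=\zeta(2)h$. Up to factors $1+O(h^2)$, this gives successively
\[
t=t_0\Big(1-\frac h4\Big),\qquad Z(t)e^{nt}=\sqrt{\frac{t_0}{2\pi}}\,e^{2/h}\Big(1-\frac h{16}\Big),\qquad\Gamma=\frac{2\zeta(2)}{t_0^3}\Big(1+\frac h2\Big).
\]
Comparing with \eqref{eq:HR}, we get $p(n)/(H_p(n)\kappa(n))=1-\frac3{16}h+O(h^2)$, and $h\asymp n^{-1/2}$.\qed

\section{Parts without zero components}\label{sec:q}

In this section $X=\N^d$, and we prove Theorem \ref{thm:q}.

\subsection{The regime where repeated parts are rare}

Expanding the exponential of $\log Z=\sum_r\sum_{x\in\N^d}e^{-r\inp{t,x}}/r$ gives the exact formula
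\[
q(n)=\sum_{j=1}^{n_1}a_jE_j,\qquad E_j=\sum_{r\in\N^j}\frac{P_1(r)\cdots P_d(r)}{r_1\cdots r_j}\ge1.
\]
Here $P_i(r)$ is the probability that a uniform composition $(y_1,\dots,y_j)$ of $n_i$ into positive integers satisfies $r_l\mid y_l$ for all $l$. Clearly $E_1\le1+\log n_1$. For $j\ge2$ we claim that
\begin{equation}\label{eq:P}
P_i(r)\le\prod_l\vartheta_i^{\,r_l-1}\quad\text{with }\vartheta_i=\frac{n_i-j}{n_i-1},\qquad\text{and}\qquad P_i(r)\le\prod_lr_l^{-1/2}.
\end{equation}
For the first bound, let $m=\sum_l(r_l-1)$. The event that $y_l\ge r_l$ for all $l$ is empty if $m>n_i-j$. Otherwise its probability is $\binom{n_i-1-m}{j-1}/\binom{n_i-1}{j-1}\le\vartheta_i^m$.

For the second bound, we may assume that $r_j$ is the smallest entry of $r$. Identify the compositions with the points $(y_1,\dots,y_{j-1})\in\N^{j-1}$ of sum less than $n_i$. To each point satisfying the divisibility conditions, attach the lattice box $\prod_{l<j}(y_l-r_l,y_l]$. These boxes are disjoint and consist of compositions. Hence $P_i(r)\le\prod_{l<j}r_l^{-1}\le\prod_{l\le j}r_l^{-1/2}$.

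We use the first bound of \eqref{eq:P} for $i=1$ and the second for $i\ge3$. For $i=2$ we use the first if $\vartheta_2\le1/2$ and the second otherwise. In both cases the sum over $r$ factorizes, and
\[
E_j\le\big(1+C2^{-d/2}\vartheta_1\vartheta_2\big)^j\le e^{C_1b_j},\qquad b_j:=2^{-d/2}\frac{(n_1-j)(n_2-j)}{n_2},
\]
for an absolute constant $C_1$. With $S=\sum_ja_je^{C_1b_j}$, we thus have $A(n)\le q(n)\le S+\log n_1$.

If $j\ge\ell$, then $b_j\le\varepsilon$. If $j<\ell$, then $b_j\le b_{j+1}+1$ and
\[
\frac{a_j}{a_{j+1}}=\frac{(j+1)j^d}{\prod_i(n_i-j)}\le2\prod_i\frac{n_i-\ell}{n_i-j}\le\frac{2\varepsilon}{b_j}.
\]
Consequently
\[
S-A(n)\le C_1\sum_jb_ja_je^{C_1b_j}\le C\varepsilon S.
\]
Assume that $\varepsilon\le n_1^{-1/4}$. If $n_1$ is large, this inequality implies $S\le2A(n)$. If $n_1$ is bounded, then so are the $b_j$, and again $S=O(A(n))$. Hence $S-A(n)=O(\varepsilon A(n))$, which proves (i).

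\subsection{Calibration in the Gaussian regime}

We use the model \eqref{eq:N} with two changes: $\Lambda_r$ now denotes $\prod_iu_{i,r}$, and $1$ is added to every coordinate of $Y^{r,l}$. Then $\log Z=\sum_r\lambda_r$, and \eqref{eq:link} holds with $q$ in place of $p$. We still write $k=\Lambda_1$. By \eqref{eq:u}, $\Lambda_r\le k\min\{r^{-d},z_1^{r-1}\}$.

The saddle point equations are $n_i=\sum_r\Lambda_r(1+u_{i,r})$. They imply $z_1\le\dots\le z_d$ and
\begin{equation}\label{eq:qsize}
k(1+u_i)\le n_i\le2k(1+u_i).
\end{equation}
Let $J=\sum_r\Lambda_r$. Then $k\le J\le\zeta(d)k$ and $ku_i\le n_i-J\le\zeta(d+1)ku_i$. Since $\prod_iu_i=k$ and $\zeta(d)^{d+1}\le C$,
\[
\Big(\frac\ell J\Big)^{d+1}\prod_i\frac{n_i-J}{n_i-\ell}=\frac{\prod_i(n_i-J)}{J^{d+1}}\asymp1.
\]
All the factors on the left lie on the same side of $1$, so each of them is $\asymp1$. It follows that
\[
k\asymp\ell,\qquad z_i\asymp\frac{n_i-\ell}{n_i},\qquad\varepsilon\asymp2^{-d/2}n_1z_1z_2.
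\]

Assume now that $\varepsilon\ge n_1^{-1/4}$. Then $d\le C\log n_1$, $z_1\ge cn_1^{-5/4}$ and $z_2\ge cn_1^{-5/8}$. Moreover
\[
\mu:=kz_2\ge cn_1^{3/8}.
\]
This is clear if $\ell\ge n_1/2$. Otherwise $z_2\ge c$ and $\ell^{d+1}\ge(n_1/2)^d$, so that $\mu\ge cn_1^{2/3}$.

From $\prod_iu_i=k\le n_1$ and $u_i\ge z_1$ we get $\log(1+u_i)\le C\log^2n_1$. By \eqref{eq:qsize}, each value of $n_1$ corresponds to finitely many vectors, so we may assume that $n_1$ is large. Finally $\Gamma_{ii}\le2(1+u_i)^2\sum_rr\Lambda_r\le2k(1+u_i)^4$, and Hadamard's inequality gives
\begin{equation}\label{eq:qdet}
(2\pi)^d\det\Gamma\le\exp(C\log^3n_1).
\end{equation}

\subsection{The characteristic function}

We have
\[
\PP(N=n)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\Re\varphi(\theta)\,d\theta,\qquad\varphi(\theta)=\EE e^{\ii\inp{\theta,N-n}}.
\]
Put $\tau_i=(1+u_i)\theta_i$ and $R=\log^2n_1$, and consider the central region
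\[
\mathcal E=\Big\{\theta\in\RR^d:\ k\sum_iz_i\tau_i^2\le R^2,\ \ k\Big(\sum_i\tau_i\Big)^2\le R^2\Big\}.
\]
The terms $r=1$ of \eqref{eq:N} show that $\inp{\theta,\Gamma\theta}\ge k\sum_iz_i\tau_i^2+k(\sum_i\tau_i)^2$. This exceeds $R^2$ outside $\mathcal E$.

Let $\theta\in\mathcal E$. Then $|\tau_i|\le R/\sqrt\mu$ for $i\ge2$, and hence $|\tau_1|\le dR/\sqrt\mu$. In particular $\mathcal E\subset[-\pi,\pi]^d$. We also have
\[
(1+u_1)\Big|\sum_i\theta_i\Big|\le\frac{CdR}{\sqrt k}.
\]
When $z_1\le1/2$, this follows from $\theta_i=\tau_i-z_i\tau_i$. When $z_1>1/2$, it follows from $(1+u_1)|\theta_i|\le|\tau_i|\le R\sqrt{2/k}$.

For $j=3,4$, let $m_j=\sum_r\lambda_r\EE|r\inp{\theta,Y^{r,1}}|^j$. We split $\inp{\theta,Y}=\sum_i\theta_i+\sum_i\theta_i(Y_i-1)$ and use $\EE(Y_i^{r,1}-1)^j\le Cu_{i,r}(1+u_{i,r})^{j-1}$. With \eqref{eq:u} and the bounds on $\Lambda_r$, this gives
\begin{align*}
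m_j&\le Cd^3\Big(\Big|\sum_i\theta_i\Big|^j\sum_r\Lambda_rr^{j-1}+\sum_i|\theta_i|^j\sum_r\Lambda_ru_{i,r}(r+u_i)^{j-1}\Big)\\
&\le Cd^3\Big(k(1+u_1)^j\Big|\sum_i\theta_i\Big|^j+k\sum_iz_i|\tau_i|^j\Big)\le Cd^7R^4\mu^{1-j/2}.
\end{align*}
Thus $m_3^2+m_4=O(n_1^{-1/4})$ on $\mathcal E$. By the compound Poisson formula, $\log\varphi$ has real part $-\inp{\theta,\Gamma\theta}/2+O(m_4)$ and imaginary part $O(m_3)$. The probability that a $\chi^2$ variable with $d$ degrees of freedom exceeds $R^2$ is at most $2^{d/2}e^{-R^2/4}$. Therefore
\begin{equation}\label{eq:central}
(2\pi)^{-d}\int_{\mathcal E}\Re\varphi(\theta)\,d\theta=\frac{1+O(n_1^{-1/4})}{\sqrt{(2\pi)^d\det\Gamma}}.
\end{equation}

Now let $\theta\in[-\pi,\pi]^d\setminus\mathcal E$. We have $|\varphi|\le e^{-k(1-\Re\phi)}$, where $\phi=\prod_i(1-z_i)/(e^{-\ii\theta_i}-z_i)$. We claim that $1-\Re\phi\ge cR^2/k$. Since $|\phi|^{-2}\ge1+c\sum_iz_i\tau_i^2$, this holds if $k\sum_iz_i\tau_i^2>R^2$.

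Otherwise $|\sum_i\tau_i|>R/\sqrt k$, while still $|\tau_i|\le R/\sqrt\mu$ for $i\ge2$. An argument of $\phi$ is $\psi=\sum_i\psi_i$, where
\[
\psi_i=\arg(e^{\ii\theta_i}-z_i)=\theta_i+\sum_{m\ge1}\frac{z_i^m\sin m\theta_i}m\in[-\pi,\pi].
\]
From $|\sin x-x|\le x^2$ we get $|\psi_i-\tau_i|\le z_i\tau_i^2$, and these errors add up to at most $R^2/k$. Hence $R/(2\sqrt k)\le|\psi|\le3\pi/2$, which proves the claim.

So $|\varphi|\le\exp(-c\log^4n_1)$ outside $\mathcal E$. Together with \eqref{eq:qdet} and \eqref{eq:central}, this proves (ii).\qed

\section{Explicit approximations}\label{sec:explicit}

\begin{proof}[Proof of Corollary \ref{cor:two}]
We first show that $H\sim n_1^{n_1/(36n_2)}B$ for both sets of parts. Denote the saddle point by $(a,b)$ and let $u=u_1$. Lemma \ref{lem:sizes} in the case of $p$, and \eqref{eq:qsize} in the case of $q$, show that $(1+u)/u_2\to0$. Hence $b(1+u)\to0$.

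Write $\log Z=G+E$, where $G(a,b)=F(a)/b$ and
\[
E=\pm\frac{\Psi(a)}2+E_0(b)+\sum_{r\ge1}\frac{h(rb)}{r(e^{ra}-1)},\qquad h(x)=\frac1{e^x-1}-\frac1x+\frac12.
\]
For $p$, the sign is $+$ and $E_0(b)=\Psi(b)-\zeta(2)/b$, which is described by \eqref{eq:eta}. For $q$, the sign is $-$ and $E_0=0$. For $0\le j\le3$, the function $x^jh^{(j)}(x)$ is bounded, and $|\Phi^{(j)}(a)|\asymp|\Psi^{(j)}(a)|\asymp u(1+u)^j$. Each first or second partial derivative of $\log Z$ therefore equals that of $G$ times $1+O(b)$. In particular, $n'=-\nabla G(a,b)$ satisfies $n_i'=n_i(1+O(b))$.

The Cauchy--Schwarz inequality gives $F'^2\le FF''$. Hence $G$ is convex and $\Delta\ge FF''$. Also, the function $\Theta=-F'/\sqrt F$ satisfies $-(\log\Theta)'\ge F''/(2|F'|)\asymp1+u$. Since $\Theta(a)=n_1'/\sqrt{n_2'}=\Theta(\alpha)(1+O(b))$, we deduce that
\[
\alpha=a+O\Big(\frac b{1+u}\Big),\qquad\beta=b(1+O(b)).
\]
It follows that $\det\Gamma\sim\Delta(\alpha)/\beta^4$ and $\Psi(a)=\Psi(\alpha)+o(1)$. The convex function $G+\inp{n,\cdot}$ attains its minimum $\alpha n_1+2\beta n_2$ at $(\alpha,\beta)$. Its value at $(a,b)$ exceeds this minimum by at most $\inp{n-n',(a-\alpha,b-\beta)}=O(b(1+u))=o(1)$.

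It remains to evaluate the series in $E$. Since $h(x)=x/12+O(x^2)$, it equals
\[
\frac b{12}\sum_{r\ge1}\frac1{e^{ra}-1}+O(b^2/a^2),
\]
and $b/a\le b(1+u)\to0$. We claim that this is $\frac{n_1}{36n_2}\log n_1+o(1)$. If $a$ stays away from $0$, then $n_1=O(\sqrt{n_2})$ and both quantities tend to $0$. If $a\to0$, the sum over $r$ is $a^{-1}(\log(1/a)+O(1))$. Moreover $F(a)=\zeta(3)/a+O(1)$ and $-F'(a)=\zeta(3)/a^2+O(1/a)$. Thus $n_1/n_2=(b/a)(1+O(a))$ and $n_1^2/n_2\asymp a^{-3}$. The series is then $\frac{n_1}{36n_2}\log(n_1^2/n_2)+o(1)$, and the claim follows because $n_1/n_2\to0$. By passing to subsequences, these two cases suffice.

The formula for $p$ now follows from Theorem \ref{thm:main}. For $q$, note that $\varepsilon=\ell^3/(2n_2)$. We again pass to subsequences. If $\varepsilon\ge n_1^{-1/4}$, then $n_1\to\infty$ and Theorem \ref{thm:q}(ii) gives the result. Otherwise $n_1-\ell=O(1)$, and it follows that $n_1^3=o(n_2)$. In that case $a_j/a_{j+1}\le n_1^3/(n_2-n_1)\to0$, and Theorem \ref{thm:q}(i) yields
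\[
q(n)\sim a_{n_1}\sim\frac{n_1\,n_2^{n_1-1}}{(n_1!)^2}.
\]
This is Robertson's formula \cite{Ro1}, and it is trivially true for $n_1=1$. On the other hand $\alpha\to\infty$ and $|\Phi^{(j)}(\alpha)|=e^{-\alpha}(1+O(e^{-\alpha}))$ for $j\le2$. So $\alpha=\log(n_2/n_1^2)+O(n_1^2/n_2)$ and $\beta n_2=n_1+O(n_1^3/n_2)$. Hence $B_q\sim(2\pi n_2)^{-1}(e^2n_2/n_1^2)^{n_1}$ and $q(n)\sim\kappa(n_1)^2B_q$, while $n_1^{n_1/(36n_2)}\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multiset}]
We return to the notation of Sections \ref{sec:model} and \ref{sec:calibration}. The function $x\mapsto x^{-1}\prod_i(1+n_i/x)$ decreases and equals $1$ at $y$. At $x=|n|/(2\log|n|)$ it exceeds $1$, because
\[
\sum_i\log(1+n_i/x)\ge\frac{|n|}x-\frac1{2x^2}\sum_in_i^2=2\log|n|-o(1).
\]
Hence $\sum_in_i^2/y^2\to0$. The same monotonicity and the bounds $n_i/(2k)\le u_i\le n_i/k$ give $k\le y\le2k$. So $\sum_iu_i^2\to0$ at the saddle point.

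At every point $t$ we have $\log Z\ge\Lambda_1-1$, and the difference tends to $0$ when $\sum_iu_i^2\to0$. The convex function $\Lambda_1-1+\inp{n,t}$ is minimal at the point where $u_i=n_i/y$. Comparing the two minima gives, at the saddle point,
\[
Z(t)\,e^{\inp{n,t}}\sim e^{y-1}\prod_i(1+y/n_i)^{n_i}.
\]
By \eqref{eq:cumulants}, $n_i=ku_i+O(u_i^2)$ and $D_i=ku_i(1+u_i)+O(u_i^2)$. Therefore $k\le y\le\prod_i(1+n_i/k)\sim k$ and $\prod_i(D_i/n_i)\sim k\sim y$. Finally $k\|v_1\|^2\sim s\sim\log y$, while $\tr(\Sigma-kv_1v_1^\top)=O(\sum_iu_i^3/k)\to0$. Thus $\det(I+\Sigma)\sim\log y$. The result follows from \eqref{eq:det} and Theorem \ref{thm:main}.
\end{proof}

\section{A framework for complex Edgeworth expansions}\label{sec:framework}

The following form of Laplace's method was used twice in Proposition \ref{prop:one}. The integrand need not be a characteristic function, which is what makes the complex deformation possible.

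\begin{proposition}\label{prop:framework}
Fix $0<c_0\le1\le C_0$. Let $M\ge1/3$, $B\ge1$ and $\rho\ge1$. Let $U,V$ be functions that are continuous on $[-\pi,\pi]$ and holomorphic on the disc $|\theta|\le c_0/B$, with expansions
\[
U(\theta)=\frac D2(\ii\theta)^2+\frac T6(\ii\theta)^3+\cdots,\qquad V(\theta)=V_1\,\ii\theta+\frac{V_2}2(\ii\theta)^2+\cdots.
\]
Assume that
\begin{enumerate}[(a)]
\item $|U|\le C_0M$ and $|V|\le C_0\rho\sqrt M$ on the disc;
\item $\Re D\ge c_0MB^2$ and $|\Im V_1|\le C_0B\sqrt M$;
\item $|e^{U+V}|\le C_0(1+MB^2\theta^2)^{-5}$ on $[-\pi,\pi]$.
\end{enumerate}
Then, with $\xi=V_1/\sqrt D$ and the principal square root,
\[
\sqrt{\frac D{2\pi}}\int_{-\pi}^\pi e^{U+V}d\theta=e^{-\xi^2/2}\Big(1+\frac{V_2}{2D}(\xi^2-1)+\frac T{6D^{3/2}}(3\xi-\xi^3)\Big)+O\Big(\frac{\rho^2}M\Big),
\]
and the left-hand side is $O(1)$. The implied constants depend only on $c_0$ and $C_0$.
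\end{proposition}

\begin{proof}
Put $x=B\sqrt M\,\theta$. Cauchy's estimates give $|D|\le CMB^2$, so that $\sqrt{|D|}\,d\theta\le C\,dx$. The bound $O(1)$ then follows from (c). Let
\[
S_0=V_1\ii\theta-\frac{D\theta^2}2,\qquad S_1=\frac{V_2}2(\ii\theta)^2+\frac T6(\ii\theta)^3.
\]
For all real $\theta$, conditions (a) and (b) give $|e^{S_0}|\le Ce^{-cx^2}$ and $|S_1|\le C\rho(x^2+|x|^3)/\sqrt M$. In the central range $|x|\le c_0\sqrt M/2$, Cauchy's estimates also give
\[
|U+V-S_0|\le\frac{C\rho\,(x^2+|x|^3)}{\sqrt M},\qquad|U+V-S_0-S_1|\le\frac{C\rho\,(|x|^3+x^4)}M.
\]
For complex $a,b$ we have $|e^a-e^b(1+a-b)|\le|a-b|^2\max\{|e^a|,|e^b|\}$. Together with (c), this shows that in the central range
\[
\big|e^{U+V}-e^{S_0}(1+S_1)\big|\le\frac{C\rho^2}M\,(1+x^2)^{-2}.
\]
Outside this range we have $1\le Cx^2/M$, so each of $e^{U+V}$ and $e^{S_0}(1+S_1)$ satisfies the same bound where it is defined. We may therefore replace $\int_{-\pi}^\pi e^{U+V}d\theta$ by $\int_\RR e^{S_0}(1+S_1)\,d\theta$, at a cost $O(\rho^2/M)$ after normalization. The last integral is computed by differentiating the identity
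\[
\sqrt{\frac D{2\pi}}\int_\RR e^{S_0}\,d\theta=e^{-V_1^2/(2D)}
\]
two and three times with respect to $V_1$.
\end{proof}

\end{document}
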